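# The Red Queen and the twofold cost of sex: a sharp threshold for many weak parasites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the competition between a sexual population and asexual clones of every genotype, where the clones have a twofold reproductive advantage. The hosts coevolve with $n$ finite parasite populations of virulence $s$, each through the two-locus matching-alleles interaction. A long-standing question about the Red Queen hypothesis is whether parasites alone can maintain sex when each of them is mild and the clones are fully diverse. We prove that in this model they can, and we find how many are needed as $s\to0$. When the host mutation rate lies between $s^{5/2}$ and $s^2$ there is a sharp threshold at $n\sim\log 2/(\gamma s^2)$, with $\gamma$ explicit. Above it, an arbitrarily small sexual minority almost surely eliminates all clones, and below it sex is almost surely lost. When the mutation rate is of order $s^2$, an explicit coexistence region opens between these two phases.

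## 1. Introduction and main results

In evolutionary biology, the contest between a sexual population and its asexual derivatives is usually described by a recursion of the form
$$\frac{1-z_{t+1}}{z_{t+1}}=\frac1c\,\frac{W^t_{\rm sex}}{W^t_{\rm clone}}\,\frac{1-z_t}{z_t}.\tag{1.1}$$
Here $z_t$ is the asexual fraction in generation $t$, the $W^t$ are mean fitnesses, and $c>1$ is the cost of sex. The classical value is $c=2$, because clones spend nothing on males [MS78]. Sex is therefore lost exponentially fast unless something raises its mean fitness by a factor $c$ in the long run.

The Red Queen hypothesis [Jae78, Ham80] proposes parasites as the missing factor. Parasites adapt to common host genotypes, so a successful clone should become the victim of its own abundance. The hypothesis faces two well-known objections.

- *Virulence.* In the models of [MA83, HL94], parasites pay the twofold cost only if infection is very severe. The analysis of [ON04] finds that species interactions typically select against sex.
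- *Clonal diversity.* Parasites favour rare genotypes, however these are produced. A sufficiently diverse set of clones should then displace the sexual population [LH94].

This leaves the following question: can parasites alone pay the cost of sex when each of them is only mildly harmful and every genotype is available to the clones? The simulations of Hamilton, Axelrod and Tanese [HAT90], which use rank-based selection, suggest that several parasites acting together can do so. The scope of the mechanism has remained in dispute (see the reviews [SKB08, Ott09, Liv10]), and we know of no proof in a multilocus model of coevolution. We answer the question for the standard two-locus matching-alleles interaction with finite parasite populations.

### 1.1. The matching-alleles model with many parasites

Let $\mathbb G=\{-1,1\}^2$. As in [HAT90], each parasite species recognizes its own segment of the host genome. There are $n$ species, and a haploid host has genotype $g=(g^{(1)},\dots,g^{(n)})\in\mathbb G^n$, made of $n$ pairs of loci.

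The host population is infinite. It is described by the asexual fraction $z$ and by the genotype distributions $x$ of the sexuals and $q$ of the clones. Parasite species $\ell$ has $M\ge1$ individuals with genotypes in $\mathbb G$, and $y^{(\ell)}$ denotes their frequency vector. Each generation has three stages.

**Selection.** A parasite harms exactly the hosts that it matches, so genotype $g$ has fitness
$$w(g)=\prod_{\ell=1}^n\big(1-s\,y^{(\ell)}(g^{(\ell)})\big),$$
where $s\in(0,1)$ is the *virulence*. The fraction $z$ is updated by (1.1), with $W_{\rm sex}=\sum_g x(g)w(g)$ and $W_{\rm clone}=\sum_g q(g)w(g)$. Both $x$ and $q$ are reweighted by $w$ and normalized.

**Reproduction.** Clones copy their genotype. A sexual offspring has two independent sexual parents. Independently for each $\ell$, it inherits pair $\ell$ from one of them, chosen by a fair coin, with probability $\rho=1-r$. Otherwise it takes one locus of the pair from each parent. Here $r\in(0,1/2]$. Then each locus of each newborn host flips independently with probability $\mu\in(0,1/2)$.

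**Parasite evolution.** Let $p^{(\ell)}$ be the $\ell$-th marginal of $(1-z)x+zq$ at the start of the generation. Independently of the other species, species $\ell$ performs $J\ge1$ Moran steps. In each step a uniformly chosen individual is removed. It is replaced by one of genotype $g\in\mathbb G$ with probability proportional to
$$(N_g+\theta)\,f\big(p^{(\ell)}(g)\big),$$
where $N_g$ counts the remaining individuals of genotype $g$. The parameter $\theta>0$ governs parasite mutation. The function $f:[0,1]\to(0,\infty)$ is smooth with $f'>0$, so parasites that match common hosts are favoured.

We assume that the initial sexual distribution is a product over the $n$ pairs. For instance, all sexual founders may have the same genotype. Selection and reproduction preserve this property. The initial clones and parasites are arbitrary, and $z_0\in(0,1)$. Because of mutation, all $4^n$ clones are present from the first generation on.

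The parameters $c,r,M,J,\theta,f$ are fixed throughout. We let $s\to0$ and allow $\mu$ to depend on $s$ in such a way that
$$\mu/s^2\longrightarrow m\in[0,\infty)\qquad\text{and}\qquad\mu/s^{5/2}\longrightarrow\infty.\tag{1.2}$$

### 1.2. Domination and coexistence

We use the following terms, each required to hold for every initial state as above.

- *Sex dominates* if $\limsup_t t^{-1}\log z_t<0$ almost surely.
- *The clones dominate* if $\limsup_t t^{-1}\log(1-z_t)<0$ almost surely.
- The two *coexist* if there are $C,\kappa>0$ such that $\limsup_t\mathbb P(z_t\notin[\delta,1-\delta])\le C\delta^\kappa$ for all $\delta\in(0,1/2)$.

The thresholds involve the variance and autocorrelation of a neutral parasite population,
$$v=\frac{M+4\theta}{M(1+4\theta)},\qquad\lambda=\Big(\frac{(M-1)(M+4\theta)}{M(M-1+4\theta)}\Big)^J,$$
through the quantities
$$v_\rho=v\,\frac{1+\rho\lambda}{1-\rho\lambda},\qquad v_1=v\,\frac{1+\lambda}{1-\lambda}.$$
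Let $\mathcal B(0)=0$, and for $\alpha>0$ let
$$\mathcal B(\alpha)=\frac{\int_{\mathbb R}(\cosh\tau)^{-2}e^{-\alpha\cosh2\tau}\,d\tau}{\int_{\mathbb R}e^{-\alpha\cosh2\tau}\,d\tau}\in(0,1).$$
Finally, define
$$\gamma_1=\frac{v_\rho}{32},\qquad\gamma_0=\frac{v_\rho-v_1\mathcal B(32m/v_1)}{32}.$$

**Theorem 1.1.** *Assume (1.2) and fix $\varepsilon>0$. For all sufficiently small $s$ and every $n\ge1$:*

1. *(Domination of sex) If $ns^2(\gamma_0-\varepsilon)>\log c$, then sex dominates.*
2. *(Coexistence) If $ns^2(\gamma_0+\varepsilon)<\log c<ns^2(\gamma_1-\varepsilon)$, then sex and the clones coexist.*
3. *(Domination of the clones) If $ns^2(\gamma_1+\varepsilon)<\log c$, then the clones dominate.*

**Remark 1.2.**

(i) If $m=0$, then $\gamma_0=\gamma_1>0$ and there is a single sharp threshold,
$$n_c=(1+o(1))\,\frac{32\log c}{v_\rho\,s^2}.$$
Thus arbitrarily mild parasites can pay any cost of sex, even against a resident population containing every clone. The threshold does not depend on $f$. For $M=1$ and $c=2$ it is about $22.2/s^2$.

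(ii) If $m>0$, then $\gamma_0<\gamma_1$ and the coexistence region is nonempty. The number of parasites needed for sex to persist does not depend on $m$ to leading order, but more are needed to eliminate the clones. When $\gamma_0<0$, no number is enough to eliminate them.

(iii) The lower bound on $\mu$ in (1.2) is used only when sex is rare. If $\mu>0$ and $\mu/s^2\to m$, the condition in part 1 still implies that the clones die out with probability at least $1-Cz_0^\kappa$ (see Section 2.3). An established sexual population is therefore protected however small the mutation rate is.

**Remark 1.3.** The theorem also shows what the mechanism requires. The number of parasites must be of order $s^{-2}$, so their combined effect is strong although each is weak. Fluctuations in the parasite populations are essential, since $v_\rho\to0$ when $M,\theta\to\infty$. We do not treat finite host populations, initial associations between different pairs in the sexual population, or virulence of order one.

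Several ingredients of this picture are known at a heuristic or approximate level. The comparison of sex and clones through long-run geometric mean fitness appears in [Ham80]. Fluctuating epistasis as a force favouring recombination is studied in [MS78, SI87, Bar95, GO07]. The role of finite populations in sustaining such fluctuations is examined by simulation in [KSB07], and models with two parasites are considered in [MSKB10].

Among rigorous results, Lewis-Pye and Montalbán [LM15] prove that sex displaces clones on a fixed additive landscape, without parasites and with $c=1$. Piliouras and Schulman [PS18] prove periodicity for two coevolving sexual species, without clones. Theorem 1.1 determines the almost sure outcome of the competition with the cost included and with the fluctuations generated by the coupled system.

The proof has three steps. We first freeze $z$ at $0$ or $1$, which decouples the $n$ pairs. We then compute the invasion rates of the frozen chains to order $s^2$. Finally we show that the signs of these rates decide the fate of the full process. The main difficulty is in the second step. When sex is rare, parasites respond only to the clones, and nothing obviously keeps the sexual population polymorphic. We show that the first-order effects on its allele frequencies cancel and that the second-order effect preserves variation.

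## 2. The boundary chains

### 2.1. Derivation of the rates

Write $\omega=(x,q,y)$ and $\zeta=\log\frac{1-z}{z}$. The state space of $\omega$ is compact, and (1.1) reads
$$\zeta_{t+1}=\zeta_t+F(\omega_t),\qquad F=\log\frac{W_{\rm sex}}{W_{\rm clone}}-\log c.$$
Let $P_z$ be the transition kernel of $\omega$ when $z$ is held fixed. We call $P_0$ and $P_1$ the *boundary chains*. Under $P_0$ sex is resident, and under $P_1$ the clones are.

Take $n=1$ for now. Let $\chi_1(g)=g_1$, $\chi_2(g)=g_2$ and $\chi_3(g)=g_1g_2$. We identify a distribution $p$ on $\mathbb G$ with the vector of coordinates $p_i=\sum_gp(g)\chi_i(g)$, so the uniform distribution is $p=0$. With
$$\sigma=\frac{s}{4-s},\qquad a_i=-\sigma y_i,$$
we have $w(g)=(1-s/4)(1+a\cdot\chi(g))$. Selection therefore sends $p$ to $p^*$, where
$$p_i^*-p_i=\frac{\sum_ja_jV_jp_i}{1+a\cdot p}.\tag{2.1}$$
Here the $V_j$ are the vector fields defined by $V_ip_i=1-p_i^2$ and by $V_jp_i=p_k-p_ip_j$ for $\{i,j,k\}=\{1,2,3\}$.

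Mutation multiplies $p_1,p_2$ by $1-2\mu$ and $p_3$ by $(1-2\mu)^2$. Recombination fixes $x_1,x_2$ and multiplies the linkage disequilibrium $D=x_3-x_1x_2$ by $\rho$.

The constants $\gamma_0,\gamma_1$ can be guessed as follows. Each $a_i$ has variance about $v\sigma^2$. A lineage that keeps its value of $\chi_i$ pays the gap between the arithmetic and geometric means, which is $v\sigma^2/2$ per generation. Clones pay this three times and sexuals only twice, because recombination erases the association measured by $\chi_3$. The short memory of $D$ brings sex a further gain $Rv\sigma^2$, where
$$R=\sum_{t\ge1}(\rho\lambda)^t.$$
The total advantage is $(\frac12+R)v\sigma^2=v_\rho\sigma^2/2\approx\gamma_1s^2$.

When sex is resident, the partial sums of $a_3$ behave like a random walk. Mutation lets the clones follow this walk and recover part of their loss, which produces the correction in $\gamma_0$.

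### 2.2. Invasion rates

For an invariant probability measure $\nu$ of a boundary chain with $n=1$, let
$$\mathcal A(\nu)=\int\big[\log(1+a\cdot x)-\log(1+a\cdot q)\big]\,d\nu.$$
The next result makes the above reasoning rigorous. It does not require uniqueness of $\nu$.

**Theorem 2.1.** *Let $n=1$, $\mu>0$ and $\mu/s^2\to m\in[0,\infty)$. Then $s^{-2}\mathcal A(\nu)\to\gamma_0$ as $s\to0$, uniformly over the invariant measures of $P_0$. If also $\mu/s^{5/2}\to\infty$, then $s^{-2}\mathcal A(\nu)\to\gamma_1$ uniformly over the invariant measures of $P_1$.*

### 2.3. Connection with the full process

In this subsection $n$, $s$ and $\mu$ are arbitrary. We call the boundary $z\in\{0,1\}$ *favourable* if $\nu(F)>0$ for every invariant measure $\nu$ of $P_z$. We call it *unfavourable* if $\nu(F)<0$ for every such $\nu$.

**Proposition 2.2.** *If $z\in\{0,1\}$ and $\nu$ is invariant for $P_z$, then $\nu(F)=\sum_{\ell=1}^n\mathcal A(\nu_\ell)-\log c$, where each $\nu_\ell$ is invariant for the corresponding chain with $n=1$.*

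**Theorem 2.3.**

1. *If both boundaries are favourable, sex dominates.*
2. *If $z=1$ is favourable and $z=0$ is unfavourable, there is coexistence.*
3. *If both boundaries are unfavourable, the clones dominate.*
4. *If $z=0$ is favourable, there are $C,\kappa>0$ such that $z_t\to0$ exponentially fast with probability at least $1-Cz_0^\kappa$.*

Theorem 1.1 follows from these three results. Indeed, for small $s$ every $\mathcal A(\nu_\ell)$ is within $\varepsilon s^2$ of $\gamma_zs^2$, and the required smallness does not depend on $n$. Since $\gamma_0\le\gamma_1$, the three hypotheses of Theorem 1.1 imply the first three hypotheses of Theorem 2.3, respectively. Part 4 gives Remark 1.2(iii).

## 3. Proof of the invasion formulas

This section proves Theorem 2.1. We apply stationarity to suitable test functions and remove the fast parasite variables with a Poisson equation, in the spirit of [PSV77].

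### 3.1. Preliminaries

Fix $n=1$, $z\in\{0,1\}$ and an invariant measure of $P_z$. Let $(x^t,q^t,y^t)_{t\in\mathbb Z}$ be the stationary chain. We omit the superscript at time $0$, write $X^+$ for the value at time $1$, and set $\Delta X=X^+-X$. The *resident* $p$, an index set $I$, and the *invader* $\xi$ are defined by
$$\begin{array}{llll}z=1:&p=q,&I=\{1,2,3\},&\xi=(x_1,x_2);\\ z=0:&p=x,&I=\{1,2\},&\xi=q.\end{array}$$
Put $u=(p_i)_{i\in I}$, $H_i=1-x_i^2$ and $H=H_1H_2$.

The letter $\varphi$ denotes a polynomial in $\xi$. When $z=0$, the $V_j$ act on $\varphi$ as in (2.1). When $z=1$, we use their restrictions to the surface $D=0$:
$$V_1=H_1\partial_1,\qquad V_2=H_2\partial_2,\qquad V_3=x_2H_1\partial_1+x_1H_2\partial_2.$$

Constants may depend on the fixed parameters, on the test functions, and on an upper bound for $\mu/\sigma^2$. They do not depend on $s$ or on the invariant measure. A bound $O(\cdot)$ on a random variable holds almost surely. For numbers, $X\simeq Y$ means $X-Y=O(\sigma^{5/2})$.

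Let $Q_p$ be the one-generation transition matrix of the parasite when the host frequencies are $p$. We prove the following lemma in the appendix.

**Lemma 3.1.** *The matrix $Q_p$ is irreducible, aperiodic, smooth in $p$ and equivariant under permutations of $\mathbb G$. Let $\pi_p$ be its stationary law and $\bar y(p)$ the mean of $y$ under $\pi_p$. Then:*

1. *$\pi_0(y_i)=0$, $\pi_0(y_iy_j)=v\delta_{ij}$ and $Q_0y_i=\lambda y_i$.*
2. *$(p(g)-p(g'))\big(\bar y(p)(g)-\bar y(p)(g')\big)\ge C^{-1}(p(g)-p(g'))^2$ for all $g,g'$. In particular $p\cdot\bar y(p)\ge C^{-1}|p|^2$.*
3. *There are $\beta>0$ and $\beta'$ such that $\bar y_i(p)=\beta p_i+\beta'p_jp_k+O(|p|^3)$ for $\{i,j,k\}=\{1,2,3\}$.*

**Lemma 3.2.** *We have $D=O(\sigma H_i)$ for $i=1,2$, and*
$$D=-\sigma H\sum_{t\ge1}\rho^ty_3^{-t}+O(\sigma^2).\tag{3.1}$$

*Proof.* Mutation ensures that $H_1>0$. The quantity $b=D/H_1$ is half the difference between the conditional means of $\chi_2$ under $x$, given $\chi_1=1$ and given $\chi_1=-1$. Selection changes these means by $O(\sigma)$. Reproduction multiplies $D$ by $\rho(1-2\mu)^2$ and does not decrease $H_1$. So $|b^+|\le\rho|b|+C\sigma$, and stationarity gives $b=O(\sigma)$. The case $i=2$ is the same.

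Next, $D=4[x(1,1)x(-1,-1)-x(1,-1)x(-1,1)]$, and both products equal $H/16+O(\sigma)$. Up to a common factor $1+O(\sigma)$, selection multiplies them by $1+2a_3+O(\sigma^2)$ and $1-2a_3+O(\sigma^2)$, respectively. Hence $D^+=\rho(D+a_3H)+O(\sigma^2)$. Iterating, and using $H^{-t}=H+O(t\sigma)$, gives (3.1). ∎

Lemma 3.2 and (2.1) imply that $\Delta p=O(\sigma)$ and $|p|\le C(|u|+\sigma)$. They also give, for $i\in I$ and $\{i,j,k\}=\{1,2,3\}$,
$$\Delta p_i=a_i+a_jp_k+a_kp_j-p_i\,(a\cdot p)+O(\sigma^2|p|+\sigma^3),\tag{3.2}$$
and, for the invader,
$$\Delta\varphi=\sum_ja_jV_j\varphi+O(\sigma^2).\tag{3.3}$$

For a function $A$ of the parasite state, let $h(p,\cdot)$ solve
$$h-Q_ph=A-\pi_p(A),\qquad\pi_p(h)=0.$$
By Lemma 3.1, $h$ is smooth in $p$. It depends linearly on $A$, which ranges over a finite-dimensional space. If $A=y_j$, then $h(p,y)=y_j/(1-\lambda)+O(|p|)$.

**Lemma 3.3.** *If $\psi$ is a bounded function of $(x,q,y)$, then*
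$$\mathbb E[\psi A(y)]=\mathbb E[\psi\,\pi_p(A)]+\mathbb E[\Delta\psi\,h(p,y^+)]+\mathbb E\big[\psi^+\big(h(p^+,y^+)-h(p,y^+)\big)\big].\tag{3.4}$$
*In particular,*
$$\big|\mathbb E[\psi A(y)]-\mathbb E[\psi\,\pi_p(A)]\big|\le C\|A\|_\infty\big(\mathbb E|\Delta\psi|+\sigma\,\mathbb E|\psi|\big).\tag{3.5}$$

*Proof.* The Markov property gives
$$\mathbb E[\psi(A(y)-\pi_p(A))]=\mathbb E[\psi h(p,y)]-\mathbb E[\psi h(p,y^+)].$$
By stationarity the first term on the right equals $\mathbb E[\psi^+h(p^+,y^+)]$, and (3.4) follows. The bound (3.5) then follows from $\Delta p=O(\sigma)$. ∎

The next lemma says that parasites keep the resident close to the uniform distribution. Its proof is also in the appendix.

**Lemma 3.4.** *$\mathbb E|p|^4\le C\sigma^2$. Hence $\mathbb E|p|^k=O(\sigma^{k/2})$ for $1\le k\le4$.*

### 3.2. Averaging identities

We call $\psi$ *slow* if $\psi=O(1)$ and $\Delta\psi=O(\sigma)$. All polynomials in $x$ and $q$ are slow.

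**Lemma 3.5.** *If $\psi$ is slow, $A$ and $B$ are fixed functions of the parasite state, and $t\ge0$, then*
$$\mathbb E[\psi A(y^{-t})B(y)]=\pi_0(A\,Q_0^tB)\,\mathbb E\psi+O\big((1+t)\sqrt\sigma\big).\tag{3.6}$$
*Moreover, for all $i,j,k$,*
$$\mathbb E[\psi a_ia_j]\simeq v\sigma^2\delta_{ij}\mathbb E\psi,\qquad\mathbb E[\psi Da_j]\simeq Rv\sigma^2\delta_{3j}\mathbb E[\psi H],\qquad\mathbb E[\psi D]=O(\sigma^{3/2}),\tag{3.7}$$
$$\mathbb E[\psi\,p_ip_ja_k]\simeq0.\tag{3.8}$$

*Proof.* Replacing $\psi$ by $\psi^{-t}$ costs $O(t\sigma)$. Since $Q_p=Q_0+O(|p|)$, we may then replace $B(y)$ by $Q_0^tB(y^{-t})$ at a cost $O(t\,\mathbb E|p|)$. Now (3.5), the estimate $\pi_p=\pi_0+O(|p|)$ and Lemma 3.4 give (3.6).

The identities (3.7) follow from (3.6), (3.1) and Lemma 3.1(1).

For (3.8), apply (3.5) to $\psi p_ip_j$ and $A=y_k$. The main term is $O(\mathbb E|p|^3)$, and the error is $O(\sigma\mathbb E|p|+\sigma^2)$. Both are $O(\sigma^{3/2})$, and $a_k=-\sigma y_k$. ∎

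Since $\psi^+=\psi+O(\sigma)$, (3.6) also applies with $B(y^+)$ in place of $B(y)$ and $t+1$ in place of $t$ on the right. In particular,
$$\mathbb E[\psi\,y_iy_j^+]=v\lambda\,\delta_{ij}\,\mathbb E\psi+O(\sqrt\sigma).\tag{3.9}$$

We now come to the central estimate. Put $d_i=0$ for $i\in I$, and $d_3=v_1$ when $z=0$.

**Proposition 3.6.** *For every polynomial $\varphi(\xi)$,*
$$\mathbb E[\varphi\,p_ia_j]\simeq-\tfrac12v\sigma^2\delta_{ij}\,\mathbb E\varphi\qquad(i\in I,\ 1\le j\le3),\tag{3.10}$$
$$\mathbb E[\varphi\,a_i]\simeq\tfrac12(d_i-v)\,\sigma^2\,\mathbb E[V_i\varphi]\qquad(1\le i\le3).\tag{3.11}$$

*Proof.* **Step 1: proof of (3.10).** Let $i\in I$, and apply (3.4) to $\psi=\varphi p_i$ and $A=y_j$.

- The first term is $\beta\,\mathbb E[\varphi p_ip_j]+O(\sigma^{3/2})$, by Lemmas 3.1(3) and 3.4.
- In the second term, $\Delta\psi=\varphi a_i+O(\sigma|p|+\sigma^2)$. By (3.9) this term equals $-\sigma v\frac{\lambda}{1-\lambda}\delta_{ij}\mathbb E\varphi+O(\sigma^{3/2})$.
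- The third term is $O(\sigma\mathbb E|p|)=O(\sigma^{3/2})$.

Multiplying by $-\sigma$, we get
$$\mathbb E[\varphi p_ia_j]\simeq-\beta\sigma\,\mathbb E[\varphi p_ip_j]+v\sigma^2\tfrac{\lambda}{1-\lambda}\delta_{ij}\mathbb E\varphi.\tag{3.12}$$

If $j\notin I$, then $p_j=p_1p_2+O(\sigma)$. The right side of (3.12) is then $O(\sigma^{5/2})$, as required.

If $j\in I$, the right side of (3.12) is symmetric in $i$ and $j$. By (3.2) and (3.3), $\Delta(\varphi p_ip_j)$ equals $\varphi(p_ia_j+p_ja_i+a_ia_j)$, plus terms of the form (3.8), plus $O(\sigma^2|p|+\sigma^3)$. Its mean is zero, so (3.7) gives
$$\mathbb E[\varphi p_ia_j]+\mathbb E[\varphi p_ja_i]\simeq-v\sigma^2\delta_{ij}\mathbb E\varphi.$$
Together with the symmetry, this proves (3.10). Comparing (3.10) with (3.12), and using $\beta>0$, we also obtain
$$\mathbb E[\varphi\,p_1p_2]=O(\sigma^{3/2}).\tag{3.13}$$

**Step 2: proof of (3.11) for $i\in I$.** Stationarity of $\varphi p_i$ gives
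$$0=\mathbb E[\varphi\Delta p_i]+\mathbb E[p_i\Delta\varphi]+\mathbb E[\Delta p_i\Delta\varphi].$$
Insert (3.2) in the first term. The contribution of $p_i(a\cdot p)$ is negligible by (3.8). A cross term $\mathbb E[\varphi a_jp_k]$ with $j\ne k$ is negligible by (3.10) if $k\in I$. If $k\notin I$, write $p_3=p_1p_2+D$ and use (3.8) and (3.7). Thus $\mathbb E[\varphi\Delta p_i]\simeq\mathbb E[\varphi a_i]$.

By (3.3), (3.10) and (3.7),
$$\mathbb E[p_i\Delta\varphi]\simeq-\tfrac12v\sigma^2\mathbb E[V_i\varphi],\qquad\mathbb E[\Delta p_i\Delta\varphi]\simeq v\sigma^2\mathbb E[V_i\varphi].$$
Adding the three terms gives (3.11).

**Step 3: proof of (3.11) for $z=0$ and $i=3$.** Apply (3.4) to $\psi=\varphi$ and $A=y_3$. The first term is
$$(\beta+\beta')\,\mathbb E[\varphi p_1p_2]+\beta\,\mathbb E[\varphi D]+O(\sigma^{3/2}),$$
which is $O(\sigma^{3/2})$ by (3.13) and (3.7). By (3.3) and (3.9), the second term is
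$$-\sigma v\tfrac{\lambda}{1-\lambda}\mathbb E[V_3\varphi]+O(\sigma^{3/2}).$$

With $B_j=\partial_{p_j}h(0,\cdot)$, the third term is $\sum_j\mathbb E[\varphi^+B_j(y^+)\Delta p_j]+O(\sigma^{3/2})$. By (3.2) and (3.1), up to an error $O(\sigma|p|+\sigma^2)$, each $\Delta p_j$ is $\sigma$ times a linear combination of the variables $y_j^{-t}$, $t\ge0$. The coefficients are deterministic and decay geometrically. By (3.6), the third term is therefore $O(\sigma^{3/2})$ provided that
$$\pi_0(y_j\,Q_0^tB_j)=0\qquad\text{for all }j,t.$$
To check this, let $e\in\mathbb G$ act on genotypes by coordinatewise multiplication. Equivariance gives $h(ep,ey)=\chi_3(e)h(p,y)$, and so $B_j(ey)=\chi_j(e)\chi_3(e)B_j(y)$. Hence $y_jQ_0^tB_j$ changes sign under any $e$ with $\chi_3(e)=-1$, while $\pi_0$ is invariant.

Multiplying by $-\sigma$ and using $v\lambda/(1-\lambda)=(v_1-v)/2$ finishes the proof. ∎

### 3.3. Proof of Theorem 2.1 when the clones are resident

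Let $z=1$. By (3.10) with $\varphi=1$ and Lemma 3.4,
$$\mathbb E\log(1+a\cdot q)\simeq\mathbb E[a\cdot q]\simeq-\tfrac32v\sigma^2.\tag{3.14}$$

We next show that the rare sexual population is polymorphic. Expanding (2.1) one order further gives
$$\Delta x_1=H_1(a_1+a_3x_2)(1-a_1x_1-a_2x_2-a_3x_1x_2)+D(a_2-a_3x_1)-2\mu x_1+O(\sigma^3).$$
We insert this in the identity $\mathbb E[x_1\Delta x_1+\frac12(\Delta x_1)^2]=0$. By (3.11) and (3.7), the contributions other than mutation are
$$\begin{aligned}
\mathbb E[x_1H_1(a_1+a_3x_2)]&\simeq-\tfrac12v\sigma^2\,\mathbb E\big[H_1(1-3x_1^2)(1+x_2^2)+x_1^2H\big],\\
-\mathbb E[x_1H_1(a_1+a_3x_2)(a_1x_1+a_2x_2+a_3x_1x_2)]&\simeq-v\sigma^2\,\mathbb E\big[x_1^2H_1(1+x_2^2)\big],\\
\mathbb E[x_1D(a_2-a_3x_1)]&\simeq-Rv\sigma^2\,\mathbb E[x_1^2H],\\
\tfrac12\mathbb E[(\Delta x_1)^2]&\simeq\tfrac12v\sigma^2\,\mathbb E\big[H_1^2(1+x_2^2)\big].
\end{aligned}$$
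The terms containing $1+x_2^2$ cancel exactly, because $-\frac12(1-3x_1^2)-x_1^2+\frac12H_1=0$. What remains is
$$\big(\tfrac12+R\big)v\sigma^2\,\mathbb E[x_1^2H]+2\mu\,\mathbb E[x_1^2]\simeq0.$$
Both terms are nonnegative, and the same argument applies to $x_2$. Therefore
$$\mathbb E[x_1^2+x_2^2]\le C\sigma^{5/2}/\mu\longrightarrow0.\tag{3.15}$$
This is the only place where the lower bound on $\mu$ is used.

Now write $a\cdot x=a_1x_1+a_2x_2+a_3x_1x_2+a_3D$. By (3.11) and (3.7),
$$\mathbb E[a\cdot x]\simeq-\tfrac12v\sigma^2\,\mathbb E\big[H_1(1+x_2^2)+H_2(1+x_1^2)\big]+Rv\sigma^2\,\mathbb EH.$$
By (3.15) this equals $(R-1)v\sigma^2+o(\sigma^2)$, and $\mathbb E[(a\cdot x)^2]=o(\sigma^2)$. Subtracting (3.14), we get
$$\mathcal A(\nu)=\big(\tfrac12+R\big)v\sigma^2+o(\sigma^2)=\gamma_1s^2+o(s^2),$$
uniformly in $\nu$. ∎

### 3.4. Proof of Theorem 2.1 when sex is resident

Let $z=0$. By (3.10), (3.8), (3.7) and Lemma 3.4,
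$$\mathbb E\log(1+a\cdot x)\simeq(R-1)v\sigma^2.$$
For the clones, (3.11) and (3.7) give
$$\begin{aligned}\mathbb E\log(1+a\cdot q)&\simeq\frac{\sigma^2}2\sum_i\mathbb E\big[(d_i-v)(1-q_i^2)-vq_i^2\big]\\&=-\tfrac32v\sigma^2+\tfrac12v_1\sigma^2\,\mathbb E[1-q_3^2].\end{aligned}$$
Thus $\mathcal A(\nu)\simeq\frac12\sigma^2\big(v_\rho-v_1\mathbb E[1-q_3^2]\big)$. It remains to show that $\mathbb E[1-q_3^2]\to\mathcal B(32m/v_1)$.

By (2.1),
$$\Delta q_3=(1-a\cdot q)\sum_ia_iV_iq_3-4\mu q_3+O(\sigma^3).$$
Let $G$ be a polynomial in $q_3$. Taylor's formula, (3.11) and (3.7) turn the identity $\mathbb E\Delta G=0$ into
$$\frac{\sigma^2}2\sum_i(d_i-v)\,\mathbb E[V_i^2G]+v\sigma^2\sum_i\mathbb E\big[\tfrac12G''(V_iq_3)^2-q_iV_iG\big]\simeq4\mu\,\mathbb E[q_3G'].$$
A direct computation gives $V_i^2q_3=-2q_iV_iq_3$ for each $i$. The bracket in the second sum is therefore $\frac12V_i^2G$, and we obtain
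$$\tfrac12v_1\sigma^2\,\mathbb E[V_3^2G]\simeq4\mu\,\mathbb E[q_3G'].$$

Take any sequence $s\to0$ with any choice of invariant measures, and let $\eta$ be a weak limit point of the laws of $q_3$. Since $\mu/\sigma^2\to16m$,
$$\int_{[-1,1]}\Big[\tfrac12v_1(1-\varrho^2)\big((1-\varrho^2)G'(\varrho)\big)'-64m\,\varrho\,G'(\varrho)\Big]\,\eta(d\varrho)=0.\tag{3.16}$$
By approximation this holds for all $G\in C^2[-1,1]$.

Put $\varrho=\tanh\tau$ and choose $G'$ with compact support in $(-1,1)$. Then (3.16) says that the restriction $\tilde\eta$ of $\eta$ to $(-1,1)$, viewed in the variable $\tau$, solves
$$\tfrac12v_1\tilde\eta'=-32m\sinh(2\tau)\,\tilde\eta$$
in the sense of distributions. So $\tilde\eta$ is a multiple of $e^{-\alpha\cosh2\tau}d\tau$, with $\alpha=32m/v_1$.

If $m=0$, this multiple is zero because $\eta$ is finite. Then $\int(1-\varrho^2)\,d\eta=0=\mathcal B(0)$.

If $m>0$, integration by parts shows that $\tilde\eta$ itself satisfies (3.16) for every $G$. It follows that $\eta\{1\}G'(1)=\eta\{-1\}G'(-1)$ for every $G$, so $\eta$ has no mass at $\pm1$. Hence $\int(1-\varrho^2)\,d\eta=\mathcal B(\alpha)$.

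The limit does not depend on the sequence, which gives the stated uniformity. ∎

The same stationary density arises in the continuum limit of products of random $2\times2$ matrices; see [CGG19].

## 4. Proof of the main result

### 4.1. Proof of Proposition 2.2

Given the parasite trajectory, $q^t$ is obtained by applying positive diagonal matrices and the mutation matrix in turn, and normalizing. The mutation matrix has positive entries. By Birkhoff's theorem [Bir57], such a matrix has an image of finite diameter in Hilbert's projective metric and contracts that metric strictly. Positive diagonal matrices are isometries of the metric.

Consequently $q^t$ approaches, uniformly and exponentially fast, the trajectory started from the uniform distribution and driven by the same parasites. That trajectory is a product over the $n$ pairs at all times. So $q$ is almost surely a product under any invariant measure $\nu$.

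When $x$ and $q$ are both products, their mean fitnesses factorize. For $z\in\{0,1\}$, each triple $(x^{(\ell)},q^{(\ell)},y^{(\ell)})$ then evolves as the boundary chain with $n=1$. Taking $\nu_\ell$ to be its law proves the claim. ∎

### 4.2. Growth in a bounded number of steps

We need to turn an average invasion rate into growth over a fixed number of generations, uniformly in the state. This is a compactness argument from persistence theory [Hut84, SBA11, BS19]. A version of it is used in [FLR22] to show that species-specific epidemics allow a less fertile competitor to persist.

**Lemma 4.1.** *Suppose that the boundary $z\in\{0,1\}$ is favourable. For every sufficiently large $T$ there are $K,\varepsilon_0>0$ such that the full process satisfies:*

1. *$\mathbb E[\zeta_T-\zeta_0]\ge1$ from every state with $\zeta_0\ge K$ (if $z=0$), or with $\zeta_0\le-K$ (if $z=1$).*
2. *$\mathbb P(\zeta_T-\zeta_0\ge2)\ge\varepsilon_0$ from every state.*

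*For an unfavourable boundary the same holds with $\zeta_0-\zeta_T$ in place of $\zeta_T-\zeta_0$.*

*Proof.* We claim that, for all large $T$ and all $\omega_0$, the chain $P_z$ satisfies
$$\mathbb E\sum_{t<T}F(\omega_t)\ge2.\tag{4.1}$$
Otherwise, choose violating initial states along a sequence $T\to\infty$ and average the laws of $\omega_0,\dots,\omega_{T-1}$. The state space is compact, $P_z$ is Feller and $F$ is continuous. So a weak limit point of these averages is invariant and has $\nu(F)\le0$, which is a contradiction.

The parasite transition probabilities are Lipschitz in the asexual fraction. If the full process starts with $|\zeta_0|\ge K$ on the side of the boundary $z$, then $|z_t-z|\le e^{-K+T\|F\|_\infty}$ for $t\le T$. We can therefore couple it with $P_z$ so that the two $\omega$-trajectories agree up to time $T$, except with probability $CTe^{-K+T\|F\|_\infty}$. For large $K$, part 1 follows from (4.1).

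By (4.1), from each $\omega_0$ there is a possible parasite trajectory along which $\sum_{t<T}F(\omega_t)\ge2$. Given this trajectory, $x^t$ and $q^t$ do not depend on the asexual fraction. The set of possible parasite transitions does not depend on it either, and their probabilities are uniformly bounded below. This proves part 2. The unfavourable case follows by replacing $F$ with $-F$. ∎

### 4.3. Proof of Theorem 2.3

Choose $T$ and $K$ as in Lemma 4.1, common to both boundaries when both are involved. Let $Z_k=\zeta_{kT}$, whose increments are bounded by $b=T\|F\|_\infty$. We may assume $K\ge b$. Fix $\kappa>0$ with $\kappa b\le1$ and $\kappa b^2\le1/2$. Then any random variable $X$ with $|X|\le b$ and $\mathbb EX\ge1$ satisfies
$$\mathbb Ee^{-\kappa X}\le1-\kappa/2.\tag{4.2}$$

*Part 4.* By (4.2), $e^{-\kappa Z_k}$ is a supermartingale until $Z_k$ first drops below $K$. Starting from $Z_0\ge K$, the probability that this ever happens is at most $e^{-\kappa(Z_0-K)}$. On the complementary event all conditional drifts are at least $1$. The strong law for martingales with bounded increments then shows that
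$$\mathcal E=\Big\{\liminf_kZ_k/k\ge1\Big\}$$
occurs almost surely on that event. On $\mathcal E$, $z_t$ tends to zero exponentially fast. Since $e^{-Z_0}=z_0/(1-z_0)$, part 4 follows.

*Part 1.* The drift of $Z_k$ is at least $1$ below $-K$. By the same strong law, $Z_k$ reaches $[-K,\infty)$ almost surely. From there, Lemma 4.1(2) shows that it exceeds $K+\kappa^{-1}\log2$ within a bounded number of steps, with probability bounded below. From such a state $\mathcal E$ has probability at least $1/2$.

Hence $\mathbb P(\mathcal E)\ge\varepsilon_1$ from every initial state, for some $\varepsilon_1>0$. The event $\mathcal E$ is shift invariant, so its conditional probability given the past up to time $kT$ is at least $\varepsilon_1$ for every $k$. Lévy's zero–one law gives $\mathbb P(\mathcal E)=1$.

*Part 3.* Apply the preceding argument to $-Z_k$, exchanging the roles of the two boundaries.

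*Part 2.* Now the drift of $|Z_k|$ is at most $-1$ whenever $|Z_k|\ge K$. By (4.2),
$$\mathbb Ee^{\kappa|Z_{k+1}|}\le(1-\kappa/2)\,\mathbb Ee^{\kappa|Z_k|}+e^{\kappa(K+b)}.$$
So $\limsup_t\mathbb Ee^{\kappa|\zeta_t|}$ is bounded by a constant that does not depend on the initial state. Markov's inequality gives coexistence. ∎

## Appendix A. Technical proofs

*Proof of Lemma 3.1.* Label the $M$ parasites. A Moran step resamples one coordinate from its conditional law under the measure on $\mathbb G^M$ with weights
$$\prod_gf(p(g))^{N_g}\,\Gamma(N_g+\theta),$$
where $N_g$ now counts all individuals of genotype $g$. Thus $\pi_p$ is the law of the frequencies under this measure. Any configuration can be reached from any other in $M$ steps, and staying put has positive probability. This gives irreducibility and aperiodicity. Smoothness and equivariance are immediate from the definition.

For (1), note that at $p=0$ the measure is that of a Pólya urn. A second individual copies the first with probability $1/(1+4\theta)$ and is otherwise uniform. Hence
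$$\pi_0(y_i^2)=\frac1M+\frac{M-1}{M(1+4\theta)}=v.$$
The means and the mixed moments vanish by symmetry. After a removal, the sum of $\chi_i$ over the remaining individuals has conditional mean $(M-1)y_i$. The expected value of $\chi_i$ for the newcomer is that sum divided by $M-1+4\theta$. So one step multiplies the mean of $y_i$ by
$$\frac{M-1}M\Big(1+\frac1{M-1+4\theta}\Big),$$
and $J$ steps multiply it by $\lambda$.

For (2), condition on the set of individuals with genotype in $\{g,g'\}$ and on the genotypes of all the others. Then $N_g-N_{g'}$ has a symmetric law tilted by $e^{\tau(N_g-N_{g'})}$, where
$$\tau=\tfrac12\log\frac{f(p(g))}{f(p(g'))}.$$
Its mean vanishes at $\tau=0$, and its derivative in $\tau$ is a variance. If the set is nonempty, this variance is bounded below on the compact range of $\tau$. The set is nonempty with probability bounded below, and $\tau/(p(g)-p(g'))\ge C^{-1}$ because $f'>0$. This proves the first inequality. Summing it over $g,g'$ gives the second.

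For (3), equivariance gives $\bar y_i(ep)=\chi_i(e)\bar y_i(p)$ for $e\in\mathbb G$. The only monomials of degree at most two that transform in this way are $p_i$ and $p_jp_k$. Their coefficients do not depend on $i$, because automorphisms of $\mathbb G$ permute the three characters transitively. Finally, $\beta>0$ by (2). ∎

*Proof of Lemma 3.4.* Define a function $L\ge0$ and a vector $U$ by
$$\begin{array}{lll}z=1:&L=-\frac14\sum_g\log(4q(g)),&U=(q_1,q_2,q_3);\\[2pt] z=0:&L=-\frac12\log(H_1H_2),&U=(x_1,x_2,2x_1x_2).\end{array}$$
Because of mutation, $L$ is bounded for fixed $s$ and $\mu$. In both cases
$$C^{-1}|u|^2\le\frac L{1+L}\le C|u|^2.\tag{A.1}$$
We claim that
$$\Delta L=X-Y,\quad\text{with}\quad X=a\cdot U+O(\sigma^2)\ \text{ and }\ Y\ge0,\tag{A.2}$$
and that
$$U\cdot\bar y(p)\ge C^{-1}|u|^2-C\sigma^2.\tag{A.3}$$
Here $X$ is the change due to selection and $-Y$ is the change due to reproduction.

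Suppose first that $z=1$. Then
$$X=\log(1+a\cdot q)-\tfrac14\sum_g\log(1+a\cdot\chi(g))=a\cdot q+O(\sigma^2).$$
Mutation is doubly stochastic and $-\log$ is convex, so $Y\ge0$. The bound (A.3) is Lemma 3.1(2).

Suppose now that $z=0$. By Lemma 3.2, the conditional means of $\chi_2$ under $x$ given $\chi_1=\pm1$ are $x_2+O(\sigma)$. Selection therefore multiplies the frequency of the allele $\pm1$ at the first locus by
$$\frac{1\pm a_1+(a_2\pm a_3)x_2+O(\sigma^2)}{1+a\cdot x}.$$
So it changes $-\frac12\log H_1$ by $a_1x_1+a_3x_1x_2+O(\sigma^2)$. The second locus is symmetric, and reproduction does not decrease $H_1$ or $H_2$. This gives (A.2).

To prove (A.3) in this case, let $\hat x=(x_1,x_2,x_1x_2)$ be the product of the one-locus marginals, and evaluate $\bar y$ at $\hat x$. Since $\hat x(1,j)-\hat x(-1,j)=x_1(1+jx_2)/2$, Lemma 3.1(2) yields
$$x_1(\bar y_1+x_2\bar y_3)=2\sum_{j=\pm1}\big(\hat x(1,j)-\hat x(-1,j)\big)\big(\bar y(1,j)-\bar y(-1,j)\big)\ge C^{-1}x_1^2.$$
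Add the symmetric inequality. As $x-\hat x=O(\sigma)$, replacing $\bar y(\hat x)$ by $\bar y(x)$ costs $O(\sigma|u|)$, and (A.3) follows.

We now treat the two cases together. Take expectations in (A.2) and apply (3.5) to $\psi=U_i$ and $A=y_i$. With (A.3) this gives $C^{-1}\sigma\,\mathbb E|u|^2+\mathbb EY\le C\sigma^2$. Thus
$$\mathbb E|u|^2=O(\sigma),\qquad\mathbb EY=O(\sigma^2).\tag{A.4}$$

Next let $\Phi(L)=L-\log(1+L)$. This function is increasing, with $\Phi'(L)=L/(1+L)$ and $0\le\Phi''\le1$. Hence
$$\Phi(L^+)\le\Phi(L+X)\le\Phi(L)+\Phi'(L)X+X^2/2.$$
Since $|X|\le C(\sigma|u|+\sigma^2)$, stationarity, (A.1) and (A.4) imply
$$\mathbb E[\Phi'(L)\,U\cdot y]\le C\sigma^2.$$
For $\psi=\Phi'(L)U_i$ we have
$$|\Delta\psi|\le C(|u|+\sigma)|X|+CY+C\sigma|u|^2,$$
so $\mathbb E|\Delta\psi|+\sigma\mathbb E|\psi|=O(\sigma^2)$ by (A.4). By (3.5) it follows that
$$\mathbb E[\Phi'(L)\,U\cdot\bar y(p)]\le C\sigma^2.$$
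Now (A.1) and (A.3) give $\mathbb E|u|^4\le C\sigma^2$. The lemma follows because $|p|\le C(|u|+\sigma)$. ∎
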